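\documentclass[twocolumn,final]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bol}{\boldsymbol{\lambda}}
\newcommand{\bom}{\boldsymbol{\mu}}
\newcommand{\bal}{\bar{\lambda}}
\newcommand{\bap}{\bar{p}}
\newcommand{\baj}{\bar{j}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\theenumi}{\roman{enumi}}

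\title{Base station cooperation on the downlink:\\ A short proof of the large system limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the large system theorems of Zakhour and Hanly for the downlink of two interfering cells. The theorems concern single cell processing, coordinated beamforming and multicell processing. For each scheme they say when a target signal to interference and noise ratio (SINR) is achievable, give the limits of the optimal downlink and dual uplink powers, and exhibit an asymptotically optimal regularized beamformer. Earlier proofs compute the limits of the downlink signal and interference terms, scheme by scheme. We compute neither. By symmetry and Gaussian concentration, the interference that a user receives is asymptotically the interference that its own beam causes, and the latter is controlled by the dual uplink. The multipliers of the per base station power constraints are located by a convexity argument. One proof covers all three schemes, and the convergence it gives is almost sure and uniform over the users.
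\end{abstract}

\section{Introduction}

\subsection{Problem scope}

Take two neighboring cells, each with a base station (BS) that has $N$ antennas and reaches $K$ users by linear beamforming. How much power does it take to give every user an SINR of $\gamma$ on the downlink (DL), and what do the best beamformers look like? Zakhour and Hanly \cite{ZH} answered these questions for $N,K\to\infty$ with $K/N\to\beta$, under three architectures:
\begin{enumerate}
\item Single cell processing (SCP), where a BS disregards the interference it causes in the other cell.
\item Coordinated beamforming (CBf), where the beams are designed jointly, but each user is served by its own BS.
\item Multicell processing (MCP), where both BSs serve every user.
\end{enumerate}
Their Theorems 1--3 state that achievability is decided by an effective bandwidth condition. When it holds, the optimal DL powers and the optimal powers on the dual uplink (UL) tend to explicit constants, and a form of regularized zero-forcing (RZF) is asymptotically optimal.

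A proof has to overcome two difficulties. The optimal dual variables depend on the channels, so limit theorems for random matrices cannot be applied to them directly. Also, the DL interference at a user involves the beams of all the other users, which leads to products of two random resolvents. This paper proves all three theorems with little work on either point.

\subsection{Related work}

The finite-dimensional theory is classical. UL-DL duality for beamforming goes back to \cite{RLT}, and the Lagrangian form used here comes from \cite{WES,YL,DY}. The dual constraints are interference functions in the sense of Yates \cite{Yates}. The limiting SINR of an UL with deterministic powers was found in \cite{TH,HT}, and effective bandwidths were carried over to the DL in \cite{TV}.

The proof in \cite{ZH} traps the optimal UL powers between deterministic ones, and we keep this idea. It uses a central limit theorem for the SINR, and a tightness argument for the multipliers of the power constraints. The details of the limiting dual optimization for MCP are omitted there. The DL is then analyzed separately for each scheme, through deterministic equivalents for traces containing two resolvents. The same authors extend the CBf result to many cells in \cite{ZH2}.

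The closest later work is by Sanguinetti, Couillet and Debbah \cite{SCD}. They obtain uniform almost sure convergence of the UL powers by a simpler argument, which controls the ratio between the optimal and the deterministic powers. Related results are given for one cell in \cite{Sifaou}, where the DL powers also converge uniformly, and for correlated channels in \cite{ATSD}. These papers allow more general channels than we do. However, they concern a total or fixed weighted power, so the multipliers of per BS constraints do not arise. They also evaluate the DL signal and interference terms by deterministic equivalents, as in \cite{Wagner}.

The contribution of this paper is to remove that evaluation, and to shorten the treatment of the per BS constraints. There are three steps.
\begin{enumerate}
\item For RZF, form the matrix of gains from beams to users. Its column sums are known from the UL. Its row sums, which govern the DL, are concentrated and identically distributed. They must therefore be close to the average column sum.
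\item The dual feasible set is convex. Two explicit, slightly asymmetric test points then confine the multipliers of the power constraints to any given neighborhood of the symmetric point.
\item The optimal DL powers solve a linear system with nearly constant row sums, so they are nearly constant.
\end{enumerate}
The tools are standard. We derive the UL limit by the integration by parts method of \cite{HKLNP}. Concentration of Lipschitz functions has been used for related fixed point equations in \cite{LC}. In the CBf case, the inequality behind step ii) is essentially the one used in \cite{ZH} to solve the limiting dual problem. No result of \cite{ZH} is assumed, and no limit theorem of random matrix theory is quoted.

\textbf{Notation:} $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\one$ is an all-ones vector. Vector inequalities are componentwise. For $j\in\{1,2\}$, $\baj$ is the other index. \emph{Eventually} means almost surely (a.s.) for all large $N$. \emph{Exponentially small} means at most $e^{-\delta N}$ for some $\delta>0$ and all large $N$.

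\section{System Model}

We use the model of \cite{ZH}. The users are numbered $i=1,\ldots,2K$, and $c(i)\in\{1,2\}$ is the cell of user $i$. The channel from BS $b$ to a user in cell $c$ is a $\mathcal{CN}(\mathbf{0},d_{cb}\mathbf{I}_N)$ row vector, with $d_{cb}=1$ if $c=b$ and $d_{cb}=\epsilon$ otherwise. All channels are independent. The receiver noise has variance $\sigma^2>0$, and $K/N\to\beta\in(0,\infty)$. We take $\epsilon>0$, although $\epsilon=0$ is allowed for SCP.\footnote{For CBf and MCP, the convergence of the UL powers fails at $\epsilon=0$. The cells then decouple, and the dual optimum gives zero UL power to the cell that needs less DL power.}

Let $\ba_i\in\mathbb{C}^{1\times 2N}$ be the channel from both BSs to user $i$, divided by $\sqrt{N}$, and let $\bA$ be the matrix with rows $\ba_i$. The law of $\bA$ is invariant under permuting the users of a cell, under permuting the antennas of a BS, and under exchanging the two cells together with their BSs.

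With beamforming vectors $\bw_i\in\mathbb{C}^{2N}$,
\begin{align}
\mathrm{SINR}_i=\frac{|\ba_i\bw_i|^2}{\sigma^2/N+\sum_{k\neq i}|\ba_i\bw_k|^2}. \label{eq:sinr}
\end{align}
The normalized DL power of user $i$ is $p_i=N\|\bw_i\|^2$. The power of BS $b$ is $P_b=\sum_i\|\bE_b\bw_i\|^2$, where $\bE_b$ projects onto the antennas of BS $b$.

\section{Beamforming Schemes: Primal problems}

A scheme specifies the set $\cB_j$ of BSs that transmit to cell $j$, and the set $\cC_j$ of cells considered when the beams for cell $j$ are designed. These sets are listed in Table~\ref{tab}, along with the quantities that will describe the limits. For $i$ in cell $j$, let $\cW_i$ be the space of vectors supported on the antennas of $\cB_j$, and let $\cU_i$ be the set of users in the cells of $\cC_j$. We always require $\bw_i\in\cW_i$, and we put
\begin{align}
\sigma_i^2=\sigma^2+N\sum_{k\notin\cU_i}|\ba_i\bw_k|^2. \nonumber
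\end{align}

\begin{table}[t]
\centering
\caption{The three schemes, with $f(x)=x/(1+x)$}\label{tab}
\begin{tabular}{lccccc}
\hline
 & $\cB_j$ & $\cC_j$ & $\ell(x)$ & $\theta$ & $\kappa$\\
\hline
SCP & $\{j\}$ & $\{j\}$ & $\beta f(x)$ & $\beta\epsilon$ & $1$\\
CBf & $\{j\}$ & $\{1,2\}$ & $\beta f(x)+\beta f(\epsilon x)$ & $0$ & $1$\\
MCP & $\{1,2\}$ & $\{1,2\}$ & $\beta f(x)$ & $0$ & $1+\epsilon$\\
\hline
\end{tabular}
\end{table}

\subsection{Single cell processing}

BS $j$ minimizes $P_j$ subject to $\mathrm{SINR}_i\ge\gamma$ for its own users, treating their $\sigma_i^2$ as given. An \emph{SCP solution} is a choice of beams in which each BS is optimal given the other. The target $\gamma>0$ is achievable if an SCP solution exists.

\subsection{Coordinated beamforming and multicell processing}

Here $\sigma_i^2=\sigma^2$, and there is a single problem:
\begin{align}
\textrm{min.}\quad 2\max(P_1,P_2)\quad\textrm{s.t.}\quad \mathrm{SINR}_i\ge\gamma\ \ \forall i. \label{eq:primal}
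\end{align}
This is the problem of \cite{ZH} with its epigraph variable eliminated. The target is achievable if \eqref{eq:primal} is feasible.

\section{Duality theory: The dual uplink}

For UL powers $\bol=(\lambda_i)\ge0$ and noise levels $\bom=(\mu_1,\mu_2)\ge0$, put $\bM=\mu_1\bE_1+\mu_2\bE_2$ and
\begin{align}
J_i(\bw)&=\bw^H\bM\bw+\sum_{k\in\cU_i\setminus i}\lambda_k|\ba_k\bw|^2, \nonumber\\
I_i(\bol,\bom)&=\min\{J_i(\bw):\bw\in\cW_i,\ \ba_i\bw=1\}. \label{eq:I}
\end{align}
As a minimum of linear functions with nonnegative coefficients, $I_i$ is nondecreasing, concave and homogeneous of degree one in $(\bol,\bom)$. Write $I=(I_i)$. The Lagrangian dual problem is
\begin{align}
\textrm{max.}\quad\frac1N\sum_i\lambda_i\sigma_i^2\quad\textrm{s.t.}\quad\bol\le\gamma I(\bol,\bom). \label{eq:dual}
\end{align}
For CBf and MCP, $\bom$ is a variable subject to $\mu_1+\mu_2=2$. For SCP, $\bom=\one$ and there is one problem for each cell. The constraints in \eqref{eq:dual} are the semidefinite constraints of \cite{ZH}, and they define a convex set.

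When $\bom>0$, the UL SINR of user $i$ is $\Gamma_i=\lambda_i/I_i$, and the constraints read $\Gamma_i\le\gamma$. Let $\bY_j$ be the submatrix of $\bA$ given by the users of $\cC_j$ and the antennas of $\cB_j$, and denote its rows by $\by_i$. Put
\begin{align}
\bR_j=(\bM+\bY_j^H\bD\bY_j)^{-1},\qquad \bD=\mathrm{diag}(\bol), \nonumber
\end{align}
with $\bM$ and $\bD$ restricted to the same antennas and users. For $i$ in cell $j$, the minimizer in \eqref{eq:I} is unique. By the matrix inversion lemma it is a multiple of the unit vector
\begin{align}
\bv_i(\bol,\bom)=\bR_j\by_i^H/\|\bR_j\by_i^H\|, \label{eq:v}
\end{align}
padded with zeros to length $2N$, and
\begin{align}
1/(1+\Gamma_i)=1-\lambda_i\by_i\bR_j\by_i^H. \label{eq:mmse}
\end{align}
Leaving user $i$ out of $\bR_j$, as is done in \cite{ZH}, does not change \eqref{eq:v}.

The next lemma collects known facts \cite{WES,YL,DY}. For SCP it refers to the problem of one cell, with the $\sigma_i^2$ fixed.

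\begin{lemma}\label{lem:dual}
If the primal problem is feasible, then it and its dual both have optimal solutions, with the same value. If $(\bol,\bom)$ is dual optimal and $\bom>0$, then every primal optimum satisfies, up to the phases of the beams,
\begin{align}
\lambda_i=\gamma I_i,\quad \bw_i=\sqrt{p_i/N}\,\bv_i(\bol,\bom),\quad \mathrm{SINR}_i=\gamma \label{eq:kkt}
\end{align}
for all $i$, and also $P_1=P_2$ for CBf and MCP. For SCP, \eqref{eq:kkt} is also sufficient for optimality.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tools}.
\end{IEEEproof}

\section{Large system results}

Let $\ell$, $\theta$ and $\kappa$ be as in Table~\ref{tab}. For $x>0$ with $\ell(x)<1$, define the continuous increasing function
\begin{align}
t(x)=\frac{x}{\kappa(1-\ell(x))}. \nonumber
\end{align}

\begin{theorem}[Asymptotically optimal beamforming for SCP, CBf and MCP]\label{thm}
Suppose that $\ell(\gamma)+\theta\gamma<1$, and put
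\begin{align}
\bal=t(\gamma),\qquad \bap=\frac{\sigma^2\gamma}{\kappa(1-\ell(\gamma)-\theta\gamma)}, \label{eq:limits}\\
\bar{\bw}_i=\sqrt{\bap/N}\;\bv_i(\bal\one,\one). \label{eq:rzf}
\end{align}
Then the following hold a.s.\ as $N\to\infty$.
\begin{enumerate}
\item The target $\gamma$ is achievable for all large $N$.
\item For any choice of optimal primal and dual solutions,
\begin{align}
\max_i|\lambda_i-\bal|\to0,\qquad \max_i|p_i-\bap|\to0. \nonumber
\end{align}
Moreover $\bom\to\one$, and $P_b\to\beta\bap$ for $b=1,2$.
\item The beamformers $\bar{\bw}_i$ are asymptotically optimal: they give $\max_i|\mathrm{SINR}_i-\gamma|\to0$, with per BS powers tending to $\beta\bap$. Furthermore, the optimal beams, rotated so that $\ba_i\bw_i>0$, satisfy $\sqrt N\max_i\|\bw_i-\bar{\bw}_i\|\to0$.
\end{enumerate}
If instead $\ell(\gamma)+\theta\gamma>1$, then eventually $\gamma$ is not achievable, even with unlimited power.
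\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:proof}.
\end{IEEEproof}

The three rows of Table~\ref{tab} give Theorems 1, 2 and 3 of \cite{ZH}. Indeed, the load $\ell(\gamma)+\theta\gamma$ equals
\begin{align}
\beta\Big(\frac{\gamma}{1+\gamma}+\epsilon\gamma\Big),\quad
\beta\Big(\frac{\gamma}{1+\gamma}+\frac{\epsilon\gamma}{1+\epsilon\gamma}\Big),\quad
\frac{\beta\gamma}{1+\gamma} \nonumber
\end{align}
for SCP, CBf and MCP, respectively. The fixed point equations in those theorems are the rearrangement
\begin{align}
\frac1\gamma=\frac{1}{\kappa\bal}+\frac{\ell(\gamma)}{\gamma}
=\frac{\sigma^2}{\kappa\bap}+\frac{\ell(\gamma)}{\gamma}+\theta \nonumber
\end{align}
of \eqref{eq:limits}, and \eqref{eq:rzf} is their (generalized) RZF beamformer. Part ii) implies the weak convergence of the empirical distributions asserted there.

The form of \eqref{eq:limits} that the proof produces is
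\begin{align}
\sigma^2/\bap=1/\bal-\theta, \label{eq:balance}
\end{align}
which holds because $\kappa=1$ whenever $\theta\ne0$. The term $1/\bal$ is what remains of a beam's useful gain, divided by $\gamma$, after subtracting its leakage to the users considered in its design. The term $\theta$ is its leakage to everyone else.

\section{Conclusions}

The large system limits of all three schemes follow from one UL calculation, together with symmetry, concentration and convexity. The limits of the DL signal and interference are never needed. The argument relies on the channels being Gaussian and on all users being statistically alike. It therefore does not replace deterministic equivalents in the asymmetric or correlated models of \cite{ZH2,SCD,ATSD}.

\appendices

\section{Standard tools}\label{app:tools}

We use the following textbook facts, along with the Chernoff bound for sums of independent exponential variables.

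\textbf{T1} \cite[Theorem 5.6]{BLM}: If $\bz$ is a standard real Gaussian vector and $\varphi$ is $L$-Lipschitz, then $\mathbb{P}(|\varphi(\bz)-\E\varphi(\bz)|>s)\le2e^{-s^2/(2L^2)}$.

\textbf{T2} \cite[Theorem 4.4.5]{Ver}: An $n\times m$ matrix of independent centered real Gaussians with variances at most $1$ has norm at most $C(\sqrt n+\sqrt m+s)$ with probability at least $1-2e^{-s^2}$, where $C$ is an absolute constant.

\textbf{T3} \cite[Corollary 4.2.13]{Ver}: The unit sphere of $\mathbb{C}^m$ has a $\delta$-net with at most $(1+2/\delta)^{2m}$ points.

\textbf{T4} (integration by parts, see \cite{HKLNP}): If $z\sim\mathcal{CN}(0,s)$ and $\varphi$ is smooth and polynomially bounded together with its first derivatives, then $\E[z\varphi]=s\,\E[\partial\varphi/\partial\bar z]$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dual}]
Summing over the users of the problem, we have the identity
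\begin{align}
&\sum_i\bw_i^H\bM\bw_i-\frac1N\sum_i\lambda_i\sigma_i^2
=\sum_i\Big[J_i(\bw_i)-\frac{\lambda_i}{\gamma}|\ba_i\bw_i|^2\Big] \nonumber\\
&\quad+\sum_i\lambda_i\Big[\frac{|\ba_i\bw_i|^2}{\gamma}-\sum_{k\in\cU_i\setminus i}|\ba_i\bw_k|^2-\frac{\sigma_i^2}{N}\Big]. \label{eq:gap}
\end{align}
At primal and dual feasible points every bracket is nonnegative. The first sum on the left is the primal objective for SCP. For CBf and MCP it is $\mu_1P_1+\mu_2P_2$, which is at most the primal objective. This gives weak duality.

A primal optimum exists by compactness. As in \cite{WES,YL}, rotating the beams so that $\ba_i\bw_i>0$ turns the SINR constraints into second-order cone constraints, and scaling up a feasible point gives Slater's condition. Hence the KKT conditions hold at the optimum. With the multipliers normalized as in \eqref{eq:dual}, stationarity reads
\begin{align}
\Big(\bM+\sum_{k\in\cU_i\setminus i}\lambda_k\ba_k^H\ba_k\Big)\bw_i=\frac{\lambda_i}{\gamma}\ba_i^H\ba_i\bw_i \nonumber
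\end{align}
on the coordinates of $\cW_i$. This says that $\bw_i/(\ba_i\bw_i)$ attains the minimum in \eqref{eq:I}, with value $\lambda_i/\gamma$. So the multipliers are dual feasible, and by \eqref{eq:gap} and complementary slackness the duality gap is zero.

Now take any optimal pair with $\bom>0$. Every term on the right of \eqref{eq:gap} vanishes. The first brackets give $\lambda_i=\gamma I_i>0$ and the direction of $\bw_i$, and the second then give $\mathrm{SINR}_i=\gamma$. For CBf and MCP we also get $\mu_1P_1+\mu_2P_2=2\max(P_1,P_2)$, so $P_1=P_2$. Conversely, \eqref{eq:kkt} makes every bracket vanish, which for SCP proves optimality.
\end{IEEEproof}

\section{A comparison result}

\begin{lemma}[Yates \cite{Yates}]\label{lem:comp}
Let $F$ be a positive, nondecreasing vector function with $F(\alpha\bz)<\alpha F(\bz)$ for all $\alpha>1$. If $\bz\le F(\bz)$ and $\bz'\ge F(\bz')$, then $\bz\le\bz'$. In particular, $F$ has at most one fixed point.
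\end{lemma}
\begin{IEEEproof}
Note that $\bz'>0$. If $\alpha=\max_i z_i/z_i'>1$, then $\bz\le F(\bz)\le F(\alpha\bz')<\alpha F(\bz')\le\alpha\bz'$, which is false at the maximizing index.
\end{IEEEproof}

By \eqref{eq:I}, the lemma applies to $F=\gamma I(\cdot,\bom)$ whenever $\bom>0$.

\section{Asymptotic expressions}\label{app:asym}

\subsection{Concentration}

Let $\Omega$ be the set of $\bA$ with $\|\bA\|\le L$ and $\|\ba_i\bE_{c(i)}\|\ge1/2$ for all $i$. By \textbf{T2} and the Chernoff bound, we can fix $L$ so that $\mathbb{P}(\bA\notin\Omega)$ is exponentially small. Thus $\bA\in\Omega$ eventually. Let $\bV$ be the matrix with columns $\bv_i(\bol,\bom)$.

\begin{lemma}\label{lem:conc}
(a) Let $\bA$ range over $\Omega$, and all $\lambda_i,\mu_b$ over a fixed compact subset of $(0,\infty)$. Then $\bR_j$, $\bV$ and $\bA\bV$ are bounded Lipschitz functions of $(\bA,\bD,\bM)$ in operator norm, with constants independent of $N$.

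(b) Let $\varphi_1,\ldots,\varphi_n$, with $n=O(N)$, be identically distributed real functions of $\bA$. Suppose that $\varphi_1$ is Lipschitz on $\Omega$, with a constant independent of $N$. Then there are numbers $m_N$ such that $\max_i|\varphi_i-m_N|\to0$ a.s. If the $\varphi_i$ are uniformly bounded, we may take $m_N=\E\varphi_1$.
\end{lemma}
\begin{IEEEproof}
(a) Sums and products of bounded Lipschitz matrix functions are bounded and Lipschitz. So are inverses, when they are bounded, by $\mathbf{X}^{-1}-\mathbf{Z}^{-1}=\mathbf{X}^{-1}(\mathbf{Z}-\mathbf{X})\mathbf{Z}^{-1}$. The eigenvalues of $\bR_j$ are bounded above and away from zero. Hence the norms $\|\bR_j\by_i^H\|$, for $i$ in cell $j$, are bounded away from zero. The diagonal matrix of these norms is Lipschitz, because no column of a matrix is longer than its operator norm. The columns of $\bV$ for cell $j$ are columns of $\bR_j\bY_j^H$ multiplied by the inverse of this diagonal matrix.

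(b) The restriction of $\varphi_1$ to $\Omega$ is also Lipschitz for the Frobenius norm, with constant $L'$ say. Extend it to the $L'$-Lipschitz function $\psi(\bA)=\inf_{\mathbf{B}\in\Omega}[\varphi_1(\mathbf{B})+L'\|\bA-\mathbf{B}\|_F]$, and put $m_N=\E\psi$. The entries of $\bA$ have variance $O(1/N)$, so by \textbf{T1}, $\mathbb{P}(|\psi-m_N|>\eta)$ is exponentially small for each $\eta>0$. The same holds for $\varphi_1$, which equals $\psi$ on $\Omega$, and hence for each $\varphi_i$. Apply the union bound and the Borel-Cantelli lemma. The last claim follows by bounded convergence.
\end{IEEEproof}

\subsection{The uplink}

The next lemma is a case of the limits in \cite{TH,HT}. We choose the effective noise levels $u_1,u_2>0$ at the two BSs and the SINR $x>0$ first, and read off the powers and noise levels. In this way there is no equation to solve. For SCP and CBf, put $\Lambda_j=xu_j$ and
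\begin{align}
\mu_j&=u_j-\beta u_jf(x) &&\textrm{(SCP)}, \label{eq:parS}\\
\mu_j&=u_j-\beta u_j\big[f(x)+f(\epsilon xu_{\baj}/u_j)\big] &&\textrm{(CBf)}. \label{eq:parC}
\end{align}
For MCP, put
\begin{align}
\Lambda_j=\frac{x}{1/u_j+\epsilon/u_{\baj}},\qquad
\mu_j=u_j-\beta\,\frac{\Lambda_j+\epsilon\Lambda_{\baj}}{1+x}. \label{eq:parM}
\end{align}
If $\ell(x)<1$, the choice $u_1=u_2=1/(1-\ell(x))$ gives $\Lambda_1=\Lambda_2=t(x)$ and $\bom=\one$ in each scheme.

\begin{lemma}\label{lem:UL}
Fix $u_1,u_2,x$ such that $\bom>0$, and let $\lambda_i=\Lambda_{c(i)}$. Then $\max_i|\Gamma_i-x|\to0$ a.s.
\end{lemma}
\begin{IEEEproof}
Fix $j$, and write $\bY=\bY_j$ and $\bR=\bR_j$. Below, $b$ and $b'$ range over $\cB_j$ and $c$ over $\cC_j$. For each row $i$ of $\bY$ put $q_i=1-\lambda_i\by_i\bR\by_i^H\in(0,1]$. For user $i$ in cell $c$ and antenna $s$ at BS $b$, the means $\bar q_c=\E q_i$ and $r_b=\E R_{ss}$ depend only on $c$ and $b$. Both $q_i$ and $R_{ss}$ are bounded, and Lemma~\ref{lem:conc} applies to them. Hence $\E[R_{ss}q_i]=r_b\bar q_c+o(1)$.

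Differentiating $\bR\bY^H$ with respect to $\bar Y_{is}$ gives $\bR\mathbf{e}_s\mathbf{e}_i^T(\mathbf{I}-\bD\bY\bR\bY^H)$, where $\mathbf{e}_s$ and $\mathbf{e}_i$ are coordinate vectors. Its $(s,i)$ entry is $R_{ss}q_i$. So by \textbf{T4},
\begin{align}
\E\big[\lambda_iY_{is}(\bR\bY^H)_{si}\big]=\frac{d_{cb}\Lambda_c}{N}\,\big(r_b\bar q_c+o(1)\big). \nonumber
\end{align}
Sum this over $s$. Then sum it instead over $i$, using $\bR\bY^H\bD\bY=\mathbf{I}-\bR\bM$. We obtain
\begin{align}
1-\bar q_c&=\bar q_c\Lambda_c\sum_b d_{cb}r_b+o(1), \label{eq:q}\\
1-\mu_br_b&=\beta r_b\sum_c d_{cb}\Lambda_c\bar q_c+o(1). \nonumber
\end{align}
At any limit point of the bounded sequences $\bar q_c,r_b$, we therefore have $r_b>0$, and $z_b=1/r_b$ solves
\begin{align}
z_b=\mu_b+\beta\sum_c\frac{d_{cb}\Lambda_c}{1+\Lambda_c\sum_{b'}d_{cb'}/z_{b'}}. \label{eq:fp}
\end{align}
By \eqref{eq:parS}--\eqref{eq:parM}, $z_b=u_b$ is a solution of \eqref{eq:fp}, and $\Lambda_j\sum_bd_{jb}/u_b=x$. By Lemma~\ref{lem:comp} it is the only positive solution. Thus $r_b\to1/u_b$, and \eqref{eq:q} gives $\bar q_j\to1/(1+x)$. Now apply Lemma~\ref{lem:conc}(b) to the $q_i$ of cell $j$, and use \eqref{eq:mmse}.
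\end{IEEEproof}

\subsection{The downlink}

Under SCP, suppose that the unit vectors $\bv_i\in\cW_i$ depend only on the channels from each BS to its own users. Given those channels, $\sum_{k\notin\cU_i}|\ba_k\bv_i|^2$ is $\epsilon/N$ times a sum of $K$ independent unit exponentials. By the Chernoff and union bounds,
\begin{align}
\max_i\Big|\sum_{k\notin\cU_i}|\ba_k\bv_i|^2-\theta\Big|\to0\quad\textrm{a.s.} \label{eq:leak}
\end{align}
For CBf and MCP, \eqref{eq:leak} is trivial, since the sum is empty and $\theta=0$.

For the directions $\bv_i(\bol,\bom)$, define the gains and the DL margins by
\begin{align}
G_{ik}=|\ba_i\bv_k|^2,\qquad \rho_i=\frac{G_{ii}}{\gamma}-\sum_{k\ne i}G_{ik}. \nonumber
\end{align}
The following lemma replaces all calculation of DL signal and interference terms.

\begin{lemma}\label{lem:DL}
Suppose that $\ell(\gamma)<1$. Almost surely, for every sequence $(\bol,\bom)$ with $\max_i|\lambda_i-\bal|\to0$ and $\bom\to\one$,
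\begin{align}
\max_i|\rho_i-(1/\bal-\theta)|\to0. \nonumber
\end{align}
\end{lemma}
\begin{IEEEproof}
The margin $\rho_i$ is $(1+1/\gamma)|(\bA\bV)_{ii}|^2$ minus the squared norm of row $i$ of $\bA\bV$. By Lemma~\ref{lem:conc}(a) it is Lipschitz in $(\bA,\bD,\bM)$ for $\bA\in\Omega$, uniformly in $i$ and $N$. So it suffices to treat $\bol=\bal\one$ and $\bom=\one$. In that case the symmetries of $\bA$ make the $\rho_i$ identically distributed. By Lemma~\ref{lem:conc}(b), they are all within $o(1)$ of their average.

To find the average, sum by columns instead of rows:
\begin{align}
\sum_i\rho_i=\sum_i\Big[\frac{G_{ii}}{\gamma}-\sum_{k\ne i}G_{ki}\Big]. \label{eq:swap}
\end{align}
Since a multiple of $\bv_i$ attains the minimum in \eqref{eq:I}, the definition of $\Gamma_i$ can be written as
\begin{align}
\frac{G_{ii}}{\Gamma_i}-\sum_{k\in\cU_i\setminus i}G_{ki}=\frac{1}{\bal}. \nonumber
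\end{align}
Here $G_{ii}\le L^2$, and $\Gamma_i\to\gamma$ uniformly by Lemma~\ref{lem:UL}. Together with \eqref{eq:leak}, this shows that the brackets in \eqref{eq:swap} tend uniformly to $1/\bal-\theta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm}}\label{app:proof}

Assume first that $\ell(\gamma)+\theta\gamma<1$. Use the directions $\bv_i(\bal\one,\one)$ with a common power $p$. By \eqref{eq:sinr},
\begin{align}
\frac{\mathrm{SINR}_i}{\gamma}-1=\frac{p\rho_i-\sigma^2}{\sigma^2+p\sum_{k\ne i}G_{ik}}, \nonumber
\end{align}
and $\rho_i\to\sigma^2/\bap$ uniformly, by Lemma~\ref{lem:DL} and \eqref{eq:balance}. Taking $p=\bap$ proves the SINR claim in part iii). Taking $p=2\bap$ shows that eventually all the targets can be met.

For CBf and MCP, this proves part i), and we let $(\bol,\bom)$ be any dual optimum. For SCP, it shows that the problem of each cell is feasible with $\sigma_i^2=\sigma^2$. Lemma~\ref{lem:dual} then provides a solution $\bol$ of $\bol=\gamma I(\bol,\one)$, which is unique by Lemma~\ref{lem:comp}. This equation does not involve the $\sigma_i^2$, so $\bol$ is the dual optimum in any SCP solution.

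\subsection{Analysis of the dual problem}

\emph{The noise levels.} We show that $\bom\to\one$ for CBf and MCP. Consider \eqref{eq:parC} or \eqref{eq:parM}, with $x=\gamma$ and $u_1\ne u_2$. We claim that
\begin{align}
\kappa(\Lambda_1+\Lambda_2)&\le\gamma(u_1+u_2), \label{eq:J1}\\
\mu_1+\mu_2&>(1-\ell(\gamma))(u_1+u_2). \label{eq:J2}
\end{align}
For CBf, \eqref{eq:J1} is an equality, and \eqref{eq:J2} follows from Jensen's inequality for the strictly concave $f$:
\begin{align}
\sum_j\frac{u_j}{u_1+u_2}\,f\Big(\epsilon\gamma\frac{u_{\baj}}{u_j}\Big)<f(\epsilon\gamma). \nonumber
\end{align}
For MCP, the weighted harmonic mean is less than the weighted arithmetic mean, so $(1+\epsilon)\Lambda_j<\gamma(u_j+\epsilon u_{\baj})/(1+\epsilon)$. Summing over $j$ gives \eqref{eq:J1} strictly, and \eqref{eq:J2} follows from \eqref{eq:parM}. In both cases we conclude that
\begin{align}
\Lambda_1+\Lambda_2<\bal(\mu_1+\mu_2). \label{eq:strict}
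\end{align}

Fix $\eta\in(0,1)$, and take $u_1/u_2\neq1$ close to $1$. By continuity, \eqref{eq:strict} persists for some $x$ slightly above $\gamma$. Scale $(u_1,u_2)$ so that $\mu_1+\mu_2=2$, and call the resulting parameters $\Lambda_j^\circ,\mu_j^\circ$. If $u_1/u_2$ and $x$ are close enough to $1$ and $\gamma$, then $|\mu_1^\circ-1|<\eta$. Choose $x_-<\gamma$ with
\begin{align}
(\Lambda_1^\circ+\Lambda_2^\circ)/2<t(x_-), \nonumber
\end{align}
which is possible by \eqref{eq:strict}. Lemma~\ref{lem:UL} shows that eventually both of the following hold.
\begin{itemize}
\item The point $(t(x_-)\one,\one)$ is dual feasible, since its SINRs tend to $x_-<\gamma$.
\item Every dual feasible point with noise levels $(\mu_1^\circ,\mu_2^\circ)$ has average UL power below $t(x_-)$. Indeed, the powers $\Lambda^\circ_{c(i)}$ give SINRs tending to $x>\gamma$, so they bound its powers by Lemma~\ref{lem:comp}. Exchanging $u_1$ and $u_2$ gives the same conclusion for $(\mu_2^\circ,\mu_1^\circ)$.
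\end{itemize}
Join $(t(x_-)\one,\one)$ to the dual optimum $(\bol,\bom)$ by a line segment. Every point of the segment is feasible and has average UL power at least $t(x_-)$. So along the segment the first noise level, which starts at $1$, never equals $\mu_1^\circ$ or $\mu_2^\circ=2-\mu_1^\circ$. Hence $|\mu_1-1|<\eta$ eventually. Letting $\eta\to0$ along a sequence gives $\bom\to\one$ a.s.

\emph{The UL powers.} In all three schemes we now have, eventually, $\bom>0$ and $\bol=\gamma I(\bol,\bom)$. Fix $x_-<\gamma<x_+$ with $\ell(x_+)<1$, and write $t_\pm=t(x_\pm)$. By Lemma~\ref{lem:UL}, eventually
\begin{align}
t_-\one\le\gamma I(t_-\one,\one),\qquad t_+\one\ge\gamma I(t_+\one,\one). \nonumber
\end{align}
Multiply these by $\min_b\mu_b$ and $\max_b\mu_b$, respectively. Since $I$ is homogeneous, and nondecreasing in the noise levels, Lemma~\ref{lem:comp} with $F=\gamma I(\cdot,\bom)$ gives
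\begin{align}
t_-\min_b\mu_b\le\lambda_i\le t_+\max_b\mu_b\qquad\forall i. \nonumber
\end{align}
Letting $x_\pm\to\gamma$ along sequences gives $\max_i|\lambda_i-\bal|\to0$ a.s.

\subsection{Analysis of the primal problem}

With the directions $\bv_i(\bol,\bom)$, the conditions $\mathrm{SINR}_i=\gamma$ form the linear system
\begin{align}
\frac{G_{ii}}{\gamma}p_i-\sum_{k\ne i}G_{ik}p_k=\sigma^2,\qquad i=1,\ldots,2K. \label{eq:lin}
\end{align}
Its row sums $\rho_i$ tend uniformly to $\sigma^2/\bap>0$, by Lemma~\ref{lem:DL}. So eventually the system is strictly diagonally dominant, and has a unique solution. Equation \eqref{eq:lin} gives $p_i\rho_i\ge\sigma^2$ at the smallest $p_i$, and $p_i\rho_i\le\sigma^2$ at the largest. Hence the solution is positive, and $\max_i|p_i-\bap|\to0$.

By Lemma~\ref{lem:dual}, every optimum has these directions and powers. For SCP, the same lemma shows that they do form an SCP solution, which completes part i).

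For SCP and CBf, $P_b=\frac1N\sum_{c(i)=b}p_i$. For MCP, $P_1=P_2=\frac1{2N}\sum_ip_i$ by Lemma~\ref{lem:dual}. In each case $P_b\to\beta\bap$, which completes part ii).

By Lemma~\ref{lem:conc}(a), $\max_i\|\bv_i(\bol,\bom)-\bv_i(\bal\one,\one)\|\to0$, and therefore $\sqrt N\max_i\|\bw_i-\bar{\bw}_i\|\to0$. In particular $\sum_i\|\bw_i-\bar{\bw}_i\|^2\to0$, so the per BS powers of the $\bar{\bw}_i$ also tend to $\beta\bap$. This completes part iii).

\subsection{The converse}

Suppose that $\ell(\gamma)+\theta\gamma>1$, and let $x_0<\gamma$ solve $\ell(x_0)+\theta x_0=1$. If beams $\bw_i$ meet all the targets, then summing the SINR constraints gives
\begin{align}
\sum_i\Big[\frac{|\ba_i\bw_i|^2}{\gamma}-\sum_{k\ne i}|\ba_k\bw_i|^2\Big]\ge\frac{2K\sigma^2}{N}>0. \label{eq:sum}
\end{align}
We show that eventually no bracket can be positive. For fixed $x<x'$ with $\ell(x)<1$, Lemma~\ref{lem:UL} gives $\Gamma_i\le x'$ eventually at the point $(t(x)\one,\one)$. That is, for all $i$ and all $\bw\in\cW_i$,
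\begin{align}
\frac{|\ba_i\bw|^2}{x'}\le\frac{\|\bw\|^2}{t(x)}+\sum_{k\in\cU_i\setminus i}|\ba_k\bw|^2. \label{eq:test}
\end{align}

\emph{The case $\theta>0$.} The scheme is SCP, and $\ell(x_0)<1$. Take $x'=\gamma$, and $x$ slightly above $x_0$, so that $1/t(x)=(1-\ell(x))/x<\theta$. By Lemmas~\ref{lem:dual} and~\ref{lem:comp}, the directions in an SCP solution are those of the unique solution of $\bol=\gamma I(\bol,\one)$. The existence and value of that solution depend only on the channels from each BS to its own users. So \eqref{eq:leak} applies, with any fixed directions used when there is no solution. Thus eventually $\|\bw_i\|^2/t(x)\le\sum_{k\notin\cU_i}|\ba_k\bw_i|^2$ for all $i$, and \eqref{eq:test} contradicts \eqref{eq:sum}.

\emph{The case $\theta=0$.} Let $\bY_j$ have size $n\times m$. Since $\ell(\gamma)>1$ and $f<1$, Table~\ref{tab} shows that $\lim n/m>1$. We first recall the usual net argument for the least singular value. The entries of $\bY_j$ have variances at least $d/N$, for a constant $d>0$. For a fixed unit vector $\bw$, so do the independent entries of $\bY_j\bw$. Bounding their density gives
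\begin{align}
\mathbb{P}(\|\bY_j\bw\|\le2\eta)\le\frac{(4N\eta^2/d)^n}{n!}\le\Big(\frac{4eN\eta^2}{dn}\Big)^n. \nonumber
\end{align}
By \textbf{T3}, the unit sphere has an $(\eta/L)$-net with at most $(1+2L/\eta)^{2m}$ points. As $\lim n/m>1$, the union bound over the net is exponentially small for a small enough fixed $\eta>0$. Since $\|\bY_j\|\le L$ on $\Omega$, eventually $\|\bY_j\bw\|\ge\eta\|\bw\|$ for all $\bw$.

Now write $S=|\ba_i\bw_i|^2$ and $T=\sum_{k\in\cU_i\setminus i}|\ba_k\bw_i|^2$, so that $\eta^2\|\bw_i\|^2\le S+T$. For $x<x_0$, \eqref{eq:test} with $x'=x_0$ gives
\begin{align}
\frac{S}{x_0}\le\frac{S+T}{\eta^2t(x)}+T. \nonumber
\end{align}
We have $x_0<\gamma$, and $t(x)\to\infty$ as $x\uparrow x_0$. So for a fixed $x$ close enough to $x_0$, this inequality forces $S\le\gamma T$ for every $i$, contradicting \eqref{eq:sum}. \hfill$\blacksquare$

\end{document}
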